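# Causal irrelevance on causal teams: undecidability, complexity and deduction systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the axiomatization problem for the deterministic causal irrelevance statements of Galles and Pearl (1997), which say that $\mathbf X$ has no effect on $\mathbf Y$ when $\mathbf Z$ is held fixed. Over causal models with unique solutions, implication between such statements is undecidable, even if the only feedback is one loop between two variables. The implications valid for all finite ranges have no effective complete calculus. Over recursive models the problem is EXPSPACE-complete, and we give a complete equational calculus. For binary variables it is coNEXPTIME-complete. None of these cases admits a finite axiomatization, which refutes a completeness theorem of Bonet (2001).

**Keywords:** Causal irrelevance, interventionist counterfactuals, causal teams, implication problem.

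## 1 Introduction

Statements of *causal irrelevance* say which interventions make no difference: $\mathbf X\nrightarrow\mathbf Y\mid\mathbf Z$ means that, once $\mathbf Z$ is held fixed, changing $\mathbf X$ does not change $\mathbf Y$. Missing arrows in causal diagrams and exclusion restrictions are assumptions of this kind [14]. Galles and Pearl [6] defined these statements through interventionist counterfactuals and began the search for their laws, in analogy with the graphoid axioms for conditional independence.

The logic of the counterfactuals themselves is well understood when the variables and their finitely many values are fixed in advance. Halpern [8] axiomatized it over causal models. Barbero and Sandu [2] passed to *causal teams* in order to study causal and contingent dependencies side by side. Barbero and Yang [3] gave complete calculi for the resulting languages, one for each finite signature.

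These calculi leave open which laws hold *whatever the values are*. For contingent (functional) dependence the answer is given by Armstrong's rules [1]. For causal dependence the closest earlier work is Bonet's [5]. He found three further axioms, left their completeness over models with unique solutions open, and stated completeness theorems for recursive models. In this paper we show that causal dependence has no counterpart of Armstrong's theorem, and we determine the complexity of its implication problem (Theorem 2.5).

The results parallel those for conditional independence, which has no finite axiomatization [16], is undecidable [9, 10], and is coNEXPTIME-hard for bounded ranges [11]. Our reductions are different. They use only *saturated* statements, whose counterparts for conditional independence are finitely axiomatizable [7].

Our strategy is to read an irrelevance statement as permission to change one argument of an output function while the other arguments pass a test. The arguments thus become the memory of a machine, and the output is invariant along its computations. We borrow Post's argument on undirected computations [15], Birkhoff's term models [4], and the binary representation of lists from [12].

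Section 2 presents the language and the main theorem. Section 3 translates programs into statements. Section 4 proves undecidability, and Section 5 treats recursive and binary models. Section 6 rules out finite axiomatizations and identifies a fragment for which graphical reasoning is complete.

## 2 Syntax and semantics

### 2.1 Formal language

Let $\mathrm{Dom}$ be a finite set of **variables**. Boldface letters denote sets of variables, and we write $V$ for $\{V\}$. A **statement** is an expression $\mathbf X\nrightarrow\mathbf Y\mid\mathbf Z$, where the three sets are pairwise disjoint and $\mathbf X,\mathbf Y$ are nonempty. It is **saturated** if $\mathbf X\cup\mathbf Y\cup\mathbf Z=\mathrm{Dom}$. In that case we abbreviate it as $\mathbf X\nrightarrow\mathbf Y$.

### 2.2 Causal models and teams

A **signature** gives each variable $V$ a nonempty, possibly infinite range $\mathrm{Ran}(V)$. An **assignment** chooses one value from each range.

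**Definition 2.1.** A **causal model** $\mathcal F$ consists of a signature and, for each variable $V$, a function $\mathcal F_V$ from assignments to $\mathrm{Ran}(V)$ that does not depend on the value of $V$.

- $U$ is a **parent** of $V$ if $\mathcal F_V$ depends on the value of $U$. The model is **recursive** if the parent relation is acyclic.
- An assignment $s$ **settles** $\mathbf N$ if $s(V)=\mathcal F_V(s)$ for all $V\in\mathbf N$.
- The model has **unique solutions** if, for all $\mathbf N$ and $s$, exactly one assignment $s^{\mathbf N}$ settles $\mathbf N$ and agrees with $s$ outside $\mathbf N$.

Thus $s^{\mathbf N}$ is the outcome of the intervention that fixes the variables outside $\mathbf N$ at their values in $s$. As in [5, 6], *all models are assumed to have unique solutions*. This is automatic for recursive models. A model is **finite** if all its ranges are finite, and **binary** if they are all $\{0,1\}$.

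**Definition 2.2** ([6]). A set $\mathbf N$ is **admissible** for $\mathbf X\nrightarrow\mathbf Y\mid\mathbf Z$ if $\mathbf Y\subseteq\mathbf N\subseteq\mathrm{Dom}\setminus(\mathbf X\cup\mathbf Z)$. A model satisfies this statement if
$$s^{\mathbf N}(\mathbf Y)=t^{\mathbf N}(\mathbf Y)$$
for every admissible $\mathbf N$ and all $s,t$ that agree outside $\mathbf X$.

A **generalized causal team**, or simply team, is a set of models over one signature. It satisfies a statement if all its members do. This is the notion of [3], with exogenous variables given constant equations. A model with background contexts, as in [5, 6], is a team with one member for each context. Over a finite signature, our statement is expressed in the language $\mathcal{CO}$ of [3] by
$$\bigwedge_{\mathbf N}\bigwedge_{\mathbf w}\bigvee_{\mathbf y}\bigwedge_{\mathbf x}\big((\mathbf X=\mathbf x\wedge\mathbf W=\mathbf w)\mathrel{\Box\!\!\rightarrow}\mathbf Y=\mathbf y\big),$$
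where $\mathbf N$ ranges over the admissible sets and $\mathbf W=\mathrm{Dom}\setminus(\mathbf N\cup\mathbf X)$.

**Example 2.3.** Take the binary model with equations $B=1$, $X=1$ and $O=X\wedge\neg B$. It falsifies $X\nrightarrow O$, but it satisfies $X\nrightarrow\{B,O\}$. The latter statement says here that $O$ ignores $X$ *provided that $B$ is settled*.

The next lemma generalizes this observation.

**Lemma 2.4.**

(i) *$\mathcal F\models\mathbf X\nrightarrow\mathbf Y$ iff the set of assignments that settle $\mathbf Y$ is closed under changing the values of $\mathbf X$. In particular, $\mathcal F\models U\nrightarrow V$ iff $U$ is not a parent of $V$.*

(ii) *Let $U,O$ be distinct variables outside $\mathbf T$, neither of which is a parent of a member of $\mathbf T$. Then $\mathcal F\models U\nrightarrow\mathbf T\cup\{O\}$ iff changing $U$ leaves $\mathcal F_O(s)$ unchanged whenever $s$ settles $\mathbf T$.*

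*Proof.* (i) Let $s,t$ agree outside $\mathbf X$. If the statement holds and $s$ settles $\mathbf Y$, then $t^{\mathbf Y}(\mathbf Y)=s(\mathbf Y)=t(\mathbf Y)$, so $t$ settles $\mathbf Y$. Conversely, assume closure, and change $s^{\mathbf Y}$ on $\mathbf X$ so that it agrees with $t$ there. The result settles $\mathbf Y$, so it is $t^{\mathbf Y}$.

(ii) Changing $U$ or $O$ does not affect whether $\mathbf T$ is settled. Apply (i) after giving $O$ the value $\mathcal F_O(s)$. ∎

### 2.3 The implication problem

An instance consists of $\mathrm{Dom}$, a set $\Sigma$ of statements and a statement $\varphi$. A **countermodel** satisfies $\Sigma$ but not $\varphi$. We say that $\Sigma$ **implies** $\varphi$ over a class of models if the class contains no countermodel. Using teams of such models gives the same relation.

**Theorem 2.5.** *The implication problem is complete for the following classes.*

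| Ranges | Recursive models | Models with unique solutions |
|---|---|---|
| binary | coNEXPTIME | coNEXPTIME |
| finite | EXPSPACE | $\Pi^0_1$ |
| arbitrary | EXPSPACE | $\Sigma^0_1$ |

*All the lower bounds hold for saturated statements.*

The theorem combines Corollary 4.3 with Theorems 5.2–5.4.

There is also a *plain reading* of statements, in which only $\mathbf N=\mathrm{Dom}\setminus(\mathbf X\cup\mathbf Z)$ is admissible. A statement is then a conjunction of the usual exclusion restrictions $Y_{\mathbf{xz}}=Y_{\mathbf x'\mathbf z}$, for $Y\in\mathbf Y$. The two readings coincide on saturated statements, and the proofs of Theorems 2.5 and 6.1 apply to both.

## 3 Characterizing programs

### 3.1 Programs

**Definition 3.1.** A **program** $P$ consists of the following finite data:

- a set of **cells**, divided into **bits** and **registers**, with a set $PA_R$ of other cells for each register $R$;
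- a set of **states**, including an initial state $q_0$ and a final state $q_f$, with a set of **free** cells for each state;
- undirected edges between distinct states, each labelled by a **test**, which is a set of conditions of the forms $B=0$, $B=1$ (for a bit $B$) and $R$ (for a register $R$);
- a set $\mathbf I$ of registers.

Parallel edges are allowed. A **store** for $P$ gives each bit the range $\{0,1\}$, and gives each register $R$ a nonempty range and a function $f_R$ from the values of $PA_R$ to that range. A valuation $c$ of the cells passes the condition $R$ if $c(R)=f_R(c(PA_R))$. The store is **solvable** if the equations $R=f_R(PA_R)$, together with $B=1$ for all bits, form a model with unique solutions.

A **configuration** is a pair $(q,c)$ of a state and a valuation. A **step** either changes free cells of $q$ arbitrarily, or keeps $c$ and crosses an edge whose test $c$ passes. Every step can be undone. A configuration $(q_0,c)$ is **initial** if all bits are $0$ and $c$ passes $\mathbf I$. We say that $P$ **succeeds** on a store if the state $q_f$ can be reached from every initial configuration.

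### 3.2 From programs to statements

**Theorem 3.2.** *From a program $P$ one can compute in polynomial time an instance $(\Sigma_P,\varphi_P)$, consisting of saturated statements, with the following properties.*

(i) *If there is a countermodel, then $P$ fails on a store whose registers have the same ranges as in that model.*

(ii) *If $P$ fails on a solvable store, then there is a countermodel in which the registers have the ranges of the store and all other variables are binary. It is recursive if the relation $U\in PA_R$ is acyclic.*

We first define the instance. Add a new bit $B_q$ for each state $q$. The variables are the cells, the new bits, a variable $K_B$ for every old or new bit $B$, and two further variables $X,O$. We prescribe the **allowed parents**:

- the bits and $X$ have none;
- $K_B$ has $B$, and a register $R$ has $PA_R$;
- $O$ has all the other variables.

Represent the condition $B=1$ by the variable $B$, the condition $B=0$ by $K_B$, and the condition $R$ by $R$. For a test $\tau$, let $[\tau]$ be the set of representing variables, and put
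$$\langle U:\tau\rangle\ :=\ U\nrightarrow[\tau]\cup\{O\}.$$

Let $\alpha_q$ be the test saying that $B_q=1$ and all other state bits are $0$. Let $\alpha_q^{p}$ be $\alpha_q$ without its condition on $B_p$. The set $\Sigma_P$ consists of:

0. $U\nrightarrow V$, whenever $U\ne V$ is not an allowed parent of $V$;
1. $\langle B_{q_0}:\alpha_{q_0}^{q_0}\rangle$;
2. $\langle U:\alpha_q\rangle$, for each state $q$ and each cell $U$ free in $q$;
3. $\langle B_p:\tau\cup\alpha_q^{p}\rangle$ and $\langle B_q:\tau\cup\alpha_p^{q}\rangle$, for each edge between $p$ and $q$ with test $\tau$;
4. $\langle X:\alpha_{q_f}\rangle$.

Finally, let $\varphi_P=\langle X:\tau_0\rangle$, where $\tau_0$ consists of $\mathbf I$ and the conditions $B=0$ for all old and new bits. In any model of group 0, Lemma 2.4(ii) applies to $\varphi_P$ and to every statement in groups 1–4.

*Proof of Theorem 3.2.* (i) Let $\mathcal F\models\Sigma_P$, and suppose that $P$ succeeds on every store with the register ranges of $\mathcal F$. Let $s$ settle $[\tau_0]$. We must show that changing $X$ leaves $\mathcal F_O(s)$ unchanged.

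For each bit $B$, let $0_B=s(B)$, and let $1_B$ be the constant value of $\mathcal F_B$. These two values need not be distinct. Define a store by taking $f_R$ to be $\mathcal F_R$, with the value $a$ of a bit $B$ read as $a_B$.

Fix a value $x$ of $X$. A valuation of the cells and state bits determines an assignment: read $a$ as $a_B$, give $X$ the value $x$, and keep the values that $s$ gives to $O$ and to all the $K_B$. If the valuation passes $\tau$, this assignment settles $[\tau]$. For a condition $B=0$ this holds because $s$ settles $K_B$; for the other conditions it holds by definition. Hence a premise $\langle U:\tau\rangle$ allows us to change $U$, at any valuation that passes $\tau$, without changing $\mathcal F_O$.

Start from the valuation with all bits $0$ and the registers as in $s$. It determines $s[X:=x]$. Group 1 lets us switch on $B_{q_0}$, which produces an initial configuration. Now follow a path to $q_f$, chosen independently of $x$. Group 2 lets us change free cells one at a time. Group 3 lets us cross an edge from $q$ to $p$, by switching on $B_p$ and then switching off $B_q$. So $\mathcal F_O(s[X:=x])$ equals the value of $\mathcal F_O$ at the end of the path. By group 4, that value does not depend on $x$.

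(ii) Choose an initial configuration $(q_0,c_0)$ from which $q_f$ cannot be reached, and let $\mathcal R$ be the set of configurations reachable from it. Give the registers their equations from the store. Put $X=1$, and put $B=1$ and $K_B=B$ for every bit.

For an assignment $s$, let $c$ be its restriction to the cells and let $Q=\{q: s(B_q)=1\}$. Call $s$ *good* if either

- $Q=\emptyset$ and $(q_0,c)\in\mathcal R$, or
- $Q\neq\emptyset$ and $(q,c)\in\mathcal R$ for all $q\in Q$.

Define $\mathcal F_O(s)=1$ iff $s$ is good, $s(X)=1$, and $s(K_B)=0$ for all $B$.

The model has unique solutions: solve first for the bits and $X$, then for the $K_B$ and the registers, and last for $O$. Any cycle lies among the registers, and group 0 holds by construction.

To check a premise $\langle U:\tau\rangle$, let $s$ settle $[\tau]$. We may assume that all $K_B$ are $0$, since otherwise $\mathcal F_O$ is $0$ both before and after changing $U$. Then $s$ passes $\tau$.

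- In group 1, $Q$ varies between $\emptyset$ and $\{q_0\}$, which does not affect goodness.
- In group 2, $Q=\{q\}$ and the change is a step of $P$.
- In group 3, $Q$ varies between $\{p,q\}$ and one of its singletons. Since $c$ passes the test of the edge, $(p,c)\in\mathcal R$ iff $(q,c)\in\mathcal R$.
- In group 4, $Q=\{q_f\}$, so $s$ is not good.

Thus $\mathcal F\models\Sigma_P$. Now extend $c_0$ by giving all state bits and all $K_B$ the value $0$. Any such assignment $s$ settles $[\tau_0]$ and has $\mathcal F_O(s)=s(X)$. Hence $\mathcal F\not\models\varphi_P$. ∎

## 4 Models with unique solutions

### 4.1 Stack machines

A **stack machine** $M$ has finitely many states and finitely many stacks over $\{0,1\}$. Each state has at most one instruction, of one of two forms:

- push $a$ on stack $i$ and go to a given state;
- pop stack $i$ and go to a state determined by the popped symbol.

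The machine starts with empty stacks and halts when no instruction can be executed. It **accepts** if it reaches a designated accepting state, which has no instruction. Such machines simulate Turing machines in the usual way, with two stacks holding the tape.

A **transition** is a tuple $(p,i,a,p')$ such that either $p$ pushes $a$ on stack $i$ and goes to $p'$, or $p'$ pops stack $i$ and goes to $p$ on reading $a$. It makes each machine configuration with state $p$ **adjacent** to the one with state $p'$ obtained by appending $a$ to stack $i$. So two machine configurations are adjacent iff one is the successor of the other. Let $\mathcal C_M$ be the connected component of the starting configuration.

We say that $M$ is **clocked** if it has a stack that is never popped and that receives a push in one of every two consecutive steps, from any configuration. Inserting such a push before each instruction makes any machine clocked, and preserves halting and acceptance.

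**Lemma 4.1.** *The accepting state occurs in $\mathcal C_M$ only if $M$ accepts. If $M$ is clocked and halts, then $\mathcal C_M$ is finite.*

*Proof.* As in [15], the set of configurations whose run meets the starting run is closed under successors and predecessors, so it contains $\mathcal C_M$. An accepting configuration has no successor. If it lies in $\mathcal C_M$, it therefore lies on the starting run.

Suppose $M$ halts with $h$ symbols on its clock. Every member of $\mathcal C_M$ runs to this same halting configuration, and does so in at most $2h+1$ steps. Hence the stack heights in $\mathcal C_M$ are bounded. ∎

### 4.2 Undecidability

**Theorem 4.2.** *From a stack machine $M$ one can compute an instance $(\Sigma,\varphi)$, consisting of saturated statements, such that:*

(i) *if $M$ accepts, there is no countermodel;*

(ii) *if $M$ does not accept, there is a countermodel;*

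(iii) *if $M$ halts without accepting, there is a finite countermodel.*

*The only cycle that can occur in a model of $\Sigma$ is one between two specified variables.*

*Proof.* We may assume that $M$ is clocked. We define a program and apply Theorem 3.2. It has one bit $A$, registers $C,D$, and a register $S_i$ for each stack, with
$$PA_C=\{D,A\},\qquad PA_D=PA_{S_i}=\{C\}.$$
The only allowed cycle is between $C$ and $D$. Let $\mathbf I$ consist of all the $S_i$.

Each state of $M$ is a state of the program, with free cells $A,C,D$. The starting and accepting states serve as $q_0$ and $q_f$. Each transition $e=(p,i,a,p')$ is a further state, with free cells $A,C,S_i$ and two edges:

- an edge between $p$ and $e$ with test $\{S_i,D\}$;
- an edge between $e$ and $p'$ with test $\{A=a,\ C,\ S_i\}$.

(i) Take any store and any initial configuration. Let $\gamma(\varepsilon)$ be the initial value of $C$, where $\varepsilon$ is the empty word, and put
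$$\gamma(wa)=f_C(f_D(\gamma(w)),a).$$
Say that $S_i$ *represents* $w$ if its value is $f_{S_i}(\gamma(w))$. Initially every $S_i$ represents $\varepsilon$.

Suppose we are in state $p$ and $S_i$ represents $w$. Set $C=\gamma(w)$ and $D=f_D(\gamma(w))$, and cross to $e$. There set $A=a$, $C=\gamma(wa)$ and $S_i=f_{S_i}(\gamma(wa))$, and cross to $p'$. This simulates a push.

Suppose instead that we are in state $p'$ and $S_i$ represents $wa$. Set $A=a$, $C=\gamma(wa)$ and $D=f_D(\gamma(w))$, and cross to $e$. There set $C=\gamma(w)$ and $S_i=f_{S_i}(\gamma(w))$, and cross to $p$. This simulates a pop.

The program can thus follow the run of $M$. If $M$ accepts, it succeeds on every store.

(ii), (iii) Suppose $M$ does not accept. If $M$ halts, let $W$ be the set of binary words of length at most the largest stack height in $\mathcal C_M$. It is finite by Lemma 4.1. Otherwise let $W=\{0,1\}^*$.

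Give every register the range $W\cup\{\bot\}$. Let $f_D$ and the $f_{S_i}$ be the identity. Let $f_C(w,a)=wa$ if $w$ is a word and $wa\in W$, and let $f_C(w,a)=\bot$ otherwise. This store is solvable, because for each value of $A$ the equations for $C$ and $D$ have the single joint solution $C=D=\bot$.

Start with $\varepsilon$ in every register. We claim that every reachable configuration satisfies the following invariant:

- in a machine state $p$, the state $p$ and the values of the $S_j$ form a member of $\mathcal C_M$;
- in a state $e=(p,i,a,p')$, the state $p$ and the values of the $S_j$, with $D$ in place of $S_i$, form a member of $\mathcal C_M$.

The invariant does not mention free cells, so only the edges need checking. The first edge forces $S_i=C=D$, and so preserves it in both directions. The second forces $S_i=f_C(D,a)$. When it is crossed towards $p'$, the adjacent machine configuration with $Da$ on stack $i$ lies in $\mathcal C_M$. Hence $Da\in W$ and $S_i=Da$. When it is crossed from $p'$, the value of $S_i$ is a word, so again $S_i=Da$. In both cases we pass to an adjacent machine configuration, which proves the claim.

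By Lemma 4.1, the final state is unreachable. Theorem 3.2(ii) gives a countermodel, which is finite if $W$ is. ∎

**Corollary 4.3.** *Implication is $\Sigma^0_1$-complete over all models and $\Pi^0_1$-complete over finite models. In particular, no deduction system with recursively enumerable derivations is sound and complete over finite models.*

*Proof.* For a given $\mathrm{Dom}$, unique solvability and the statements are many-sorted first-order conditions on the functions $\mathcal F_V$. So implication over all models is recursively enumerable. It is $\Sigma^0_1$-hard by items (i) and (ii) of Theorem 4.2.

Implication over finite models is in $\Pi^0_1$, since finite countermodels can be enumerated. For hardness, let $E$ be a Turing machine. By the recursion theorem we can effectively find a machine $M$ that computes its own instance $(\Sigma,\varphi)$, and then runs $E$ in parallel with a search for a finite countermodel. It accepts if the search succeeds first, and halts without accepting if $E$ halts first.

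By (i), $M$ cannot accept. If $E$ halts, (iii) therefore gives a finite countermodel. If $E$ does not halt, there is none, for otherwise $M$ would accept. ∎

## 5 Recursive and binary models

### 5.1 Deduction system

Fix an ordering $V_1,\dots,V_n$ of $\mathrm{Dom}$. A model *respects* it if parents precede their children. The **terms** of sort $j$ are two constants $0_j,1_j$ and the expressions $f_j(t_1,\dots,t_{j-1})$, where each $t_i$ has sort $i$. By induction, a term of sort $j$ contains at most $2^{j-1}$ occurrences of constants and function symbols.

The terms form a finite recursive model $\mathbb T$, in which $V_j$ ranges over the terms of sort $j$ and has the equation $V_j=f_j(V_1,\dots,V_{j-1})$.

**Definition 5.1.** The calculus for $\Sigma$ and the given ordering derives equations between terms of the same sort.

- Its axioms are the equations $s^{\mathbf N}(Y)=t^{\mathbf N}(Y)$, computed in $\mathbb T$. Here $\mathbf N$ is admissible for some $(\mathbf X\nrightarrow\mathbf Y\mid\mathbf Z)\in\Sigma$, $Y\in\mathbf Y$, and $s,t$ agree outside $\mathbf X$.
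- Its rules are reflexivity, symmetry, transitivity, and congruence for each $f_j$.

For $\varphi=(\mathbf X\nrightarrow\mathbf Y\mid\mathbf Z)$, let $s_0(V_j)=0_j$ for all $j$. Let $s_1$ be obtained from $s_0$ by giving each $V_j\in\mathbf X$ the value $1_j$. Write $\Sigma\vdash\varphi$ if $s_0^{\mathbf N}(Y)=s_1^{\mathbf N}(Y)$ is derivable for every ordering, every $\mathbf N$ admissible for $\varphi$, and every $Y\in\mathbf Y$.

**Theorem 5.2 (Completeness).** *$\Sigma\vdash\varphi$ iff $\Sigma$ implies $\varphi$ over recursive models, iff it does so over finite recursive models. This relation is in EXPSPACE.*

*Proof.* A model that respects the ordering is an algebra for the operations $f_j$. By uniqueness of solutions, every homomorphism $h$ between such models satisfies $h(s^{\mathbf N})=(hs)^{\mathbf N}$.

Suppose such a model satisfies $\Sigma$. Any choice of values for the constants extends to a homomorphism from $\mathbb T$. It identifies the two sides of every axiom, and hence of every derivable equation. Any two assignments that agree outside $\mathbf X$ are the images of $s_0,s_1$ under some choice. This proves soundness.

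Conversely, suppose that a required equation is not derivable for some ordering. The quotient of $\mathbb T$ by derivable equality is a finite recursive model that falsifies $\varphi$. It satisfies $\Sigma$, because two assignments that agree outside a set of variables lift to term assignments that agree outside that set.

Finally, an equation is derivable iff its sides are joined by a sequence of replacements of one side of an axiom by the other, inside a term. Such a sequence can be guessed while storing only the current term, the target and one axiom instance. This takes exponential space. Apply Savitch's theorem, and run through all orderings and all choices of $\mathbf N$ and $Y$. ∎

### 5.2 Hardness over recursive models

**Theorem 5.3.** *Implication between saturated statements over recursive models is EXPSPACE-hard.*

*Proof.* The usual simulation of a tape by stacks shows that the following promise problem is EXPSPACE-hard. The input is a stack machine $M$ and a number $n\geq1$ in unary, and all stack heights in the run of $M$ are below $2^n$. The question is whether $M$ accepts. We reduce this problem to the success of an acyclic program of polynomial size.

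Following [12], we store a word $w$ of length below $2^n$ in blocks. Let $L_{n-1}\dots L_0$ be the binary expansion of $|w|$, and cut $w$ as $w_{n-1}\cdots w_0$ with $|w_j|=L_j2^j$. Suppose that $|wa|<2^n$, and let $k$ be least with $L_k=0$. Put
$$u_0=a,\qquad u_{j+1}=w_ju_j\quad(j<k).$$
The blocks of $wa$ are then those of $w$ above $k$, the block $u_k$ at position $k$, and empty blocks below $k$.

For each stack, the program has bits $L_0,\dots,L_{n-1},C_0$ and registers $S_0,\dots,S_{n-1},C_1,\dots,C_{n-1}$. We suppress the index of the stack. Put
$$PA_{S_j}=\{C_j\},\qquad PA_{C_{j+1}}=\{S_j,C_j\},\qquad\mathbf I=\emptyset.$$
This parent relation is acyclic.

Each state of $M$ is a program state in which all the $C_j$ are free, with $q_0,q_f$ as before. For each transition $e=(p,i,a,p')$ and each $k<n$, add a state $e_k$. Its free cells are $L_0,\dots,L_k$, $S_0,\dots,S_k$ and $C_0,\dots,C_{k-1}$ of stack $i$. It has two edges, whose tests refer to that stack:

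- between $p$ and $e_k$: the conditions $L_j=1$ for $j<k$, $L_k=0$, $C_0=a$, and $C_1,\dots,C_k$;
- between $e_k$ and $p'$: the conditions $L_j=0$ for $j<k$, $L_k=1$, and $S_k$.

*Suppose $M$ accepts.* Take any store. Define $\gamma(a)=a$ for $a\in\{0,1\}$, and
$$\gamma(uv)=f_{C_{j+1}}\big(f_{S_j}(\gamma(u)),\gamma(v)\big)\qquad\text{for }|u|=|v|=2^j,\ j+1<n.$$
The cells of a stack *represent* $w$ if the $L_j$ give its length and $S_j=f_{S_j}(\gamma(w_j))$ whenever $L_j=1$. Initially they represent $\varepsilon$.

To pass from any representation of $w$ at $p$ to a representation of $wa$ at $p'$, set $C_j=\gamma(u_j)$ for $j\le k$ and cross to $e_k$. There update the $L_j$, set $S_k=f_{S_k}(\gamma(u_k))$, and cross to $p'$.

To go back from any representation of $wa$, set $C_k=\gamma(u_k)$ and cross to $e_k$. There update the $L_j$, set $S_j=f_{S_j}(\gamma(w_j))$ and $C_j=\gamma(u_j)$ for $j<k$, and cross to $p$.

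So the program can follow the accepting run. By Theorem 3.2(i), there is no countermodel.

*Suppose $M$ does not accept.* Let $S_j$ and $C_j$ range over $\{0,1\}^{2^j}$. Let $f_{S_j}$ be the identity, and let $f_{C_{j+1}}$ concatenate $S_j$ and $C_j$ in that order.

We read a machine configuration from each program configuration. In a machine state, each stack is the concatenation of its $S_j$ with $L_j=1$, in decreasing order of $j$. In the state $e_k$ we read the machine state as $p'$, and stack $i$ as its blocks above $k$ followed by $C_k$. The other stacks are read as before.

Changes of free cells do not affect this reading, and neither does crossing the second edge. The first edge forces $C_k=S_{k-1}\cdots S_0a$, so crossing it replaces the reading by an adjacent machine configuration. Starting from an initial configuration, the reading therefore stays in $\mathcal C_M$. By Lemma 4.1 the program fails, and Theorem 3.2(ii) gives a recursive countermodel. ∎

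### 5.3 Binary models

**Theorem 5.4.** *Implication is coNEXPTIME-complete over binary models, and also over binary recursive models. Hardness holds for saturated statements.*

*Proof.* A binary countermodel can be guessed as a list of truth tables and checked in exponential time.

For hardness we use the NEXPTIME-completeness of Succinct 3SAT [13]. This is satisfiability for a 3CNF formula given by a circuit that maps the index of a clause to its three literals. Give binary addresses to the literals and to one extra symbol $*$. Form the quadruple $(\ell_1,\ell_2,\ell_3,*)$ for each clause, and $(p,\neg p,\neg p,\neg p)$ for each propositional variable. The formula is satisfiable iff some 2-colouring of the addresses leaves no quadruple monochromatic: the true literals are those coloured differently from $*$. A circuit of polynomial size and fan-in two computes the quadruples from their indices.

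The program has a bit for each input and gate of this circuit, a block $\mathbf A$ of address bits, and one register $R$ with $PA_R=\mathbf A$. Let $\mathbf I=\emptyset$. The states lie on a line from $q_0$ to $q_f$. Any condition on at most three bits can be checked between consecutive states, using one edge for each satisfying valuation. The line is arranged as follows.

- The state $q_0$ frees all cells. It is followed by checks that every gate has the correct value.
- For $j=1,\dots,4$ there follows a state that frees $\mathbf A$. After it come bitwise checks that $\mathbf A$ is the $j$th output address, and then an edge with test $\{R\}$.

No other state frees any cell.

In a store with binary $R$, the function $f_R$ is a 2-colouring. If a quadruple is monochromatic, the program reaches $q_f$ by choosing its index, its gate values and its colour at $q_0$.

Conversely, take a path to $q_f$. After its last visit to $q_0$, the circuit bits and $R$ stay fixed, and all gate checks are passed. After its last visit to the $j$th state that frees $\mathbf A$, it passes the $j$th group of checks with $\mathbf A$ fixed. So all four output addresses have the colour held in $R$.

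By Theorem 3.2, a binary countermodel exists iff the formula is satisfiable, and it can then be chosen recursive. ∎

## 6 Axiomatizing causal irrelevance

### 6.1 Non-existence of finite axiomatizations

The calculus of Section 5.1 leaves the language of statements. We now show that axioms in the style of [5, 6] cannot suffice, even in the decidable cases. As in [16], we exclude every fixed bound on the number of statements in an axiom.

**Theorem 6.1.** *For every $k$ there are a finite set of variables, sets $\Sigma\subseteq\Gamma$ of statements, and a statement $\varphi\notin\Gamma$ such that:*

(i) *$\Sigma$ implies $\varphi$ over all models;*

(ii) *for any $k$ statements, some team of binary models, all respecting one ordering, satisfies exactly those of the $k$ statements that belong to $\Gamma$.*

*Proof.* Fix $m>\max(k,1)$. The variables are bits $\mathbf B=(B_0,\dots,B_m)$, their companions $K_0,\dots,K_m$, and $X,O$. The allowed parents and the notation are those of Section 3.2. In the cube $\{0,1\}^{m+1}$, consider the path
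$$v_i=1^i0^{m+1-i}\quad(0\le i\le m+1),\qquad v_{m+2}=01^m.$$
It is induced, meaning that only consecutive vertices differ in exactly one coordinate. For $i\le m$, the edge from $v_i$ to $v_{i+1}$ flips $B_i$. The last edge flips $B_0$.

Let $\Sigma$ consist of:

- the statements of group 0;
- $\langle B_j:\tau\rangle$ for each edge of the path, where $B_j$ is the flipped bit and $\tau$ specifies the values of the other bits on that edge;
- $\langle X:\mathbf B=v_{m+2}\rangle$.

Let $\varphi=\langle X:\mathbf B=v_0\rangle$.

Item (i) follows as in Theorem 3.2(i). Given $s$ that settles all the $K_j$, read $0$ as $s(B_j)$ and $1$ as the value of $\mathcal F_{B_j}$. The edge premises keep $\mathcal F_O$ constant along the path, and at its end $\mathcal F_O$ does not depend on $X$.

For (ii) we define binary models. Unless stated otherwise, they have the equations $B_j=1$, $X=1$ and $K_j=B_j$. In each model, $O=1$ iff all the $K_j$ are $0$ and the condition below holds.

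| Model | Condition | Other change |
|---|---|---|
| $\mathcal G$ | $\mathbf B$ is on the path | none |
| $\mathcal H$ | $\mathbf B$ is on the path and $X=1$ | $K_0$ has the equation $K_0=1$ |
| $\mathcal F^i$, $1\le i\le m$ | $\mathbf B\in\{v_0,\dots,v_i\}$ and $X=1$ | none |

By Lemma 2.4(ii), $\mathcal G$ and $\mathcal H$ satisfy $\Sigma$. For $\mathcal H$, note that $K_0$ represents a condition only in the last premise, and that settling it forces $O=0$. The model $\mathcal F^i$ falsifies $\varphi$, and satisfies all of $\Sigma$ except the premise for the edge from $v_i$ to $v_{i+1}$.

Let $T_i=\{\mathcal G,\mathcal H,\mathcal F^i\}$, and let $\Gamma$ be the set of statements true in at least one $T_i$. Then $\Sigma\subseteq\Gamma$ and $\varphi\notin\Gamma$. It suffices to show that *each member of $\Gamma$ fails in at most one $T_i$*. Since $m>k$, any $k$ statements are then evaluated as required by some $T_i$.

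Let $\psi=(\mathbf X\nrightarrow\mathbf Y\mid\mathbf Z)\in\Gamma$ fail in $T_i$. It holds in $\mathcal G$ and $\mathcal H$, so it fails in $\mathcal F^i$. Changing the variables of $\mathbf X$ one at a time, we find a witness $\mathbf N,s,t$ in which $s,t$ differ at a single variable $U\in\mathbf X$.

The solutions in $\mathcal F^i$ and $\mathcal G$ agree outside $O$. Hence $O\in\mathbf Y$, and we may assume that $s^{\mathbf N}(O)=1$ and $t^{\mathbf N}(O)=0$ in $\mathcal F^i$. In $\mathcal G$ the first solution has $O=1$, and therefore so does the second. Thus in both solutions all the $K_j$ are $0$ and $\mathbf B$ is on the path. The bits and $X$ have constant equations, so among these variables the solutions can differ only at $U$. This leaves three cases.

1. $U=X$ and $\mathbf B=v_0$. The same witness refutes $\psi$ in every $\mathcal F^j$, contrary to $\psi\in\Gamma$.
2. $U=X$ and $\mathbf B=v_l$ with $1\le l\le i$. Then $B_0=1$ and $K_0=0$, so $K_0\notin\mathbf N$. The same witness refutes $\psi$ in $\mathcal H$, a contradiction.
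3. $U$ is a bit. As the path is induced, the two values of $\mathbf B$ are $v_i,v_{i+1}$, and $U=B_i$.

So case 3 holds. Suppose $\mathbf X$ contains another bit $B_j$. Flipping $B_j$ takes at least one of $v_i,v_{i+1}$ off the path, since an induced path contains no square. Making this change in $s$ or $t$ refutes $\psi$ in $\mathcal G$, which is impossible. Hence $B_i$ is the only bit in $\mathbf X$, and $\psi$ determines $i$. ∎

**Corollary 6.2.** *Fix $k$ and one of the six classes in Theorem 2.5. Classical propositional logic, extended by all Boolean combinations of at most $k$ statements that hold in every team from the class, is incomplete for implication over that class.*

*Proof.* The valuation that makes exactly $\Gamma$ true satisfies all these axioms, by Theorem 6.1(ii). It satisfies $\Sigma$ and falsifies $\varphi$. ∎

Bonet's system $\mathrm{AX}_{\mathrm{uniq}}$ [5] consists of propositional logic and axiom schemata with at most five statements each. The corollary therefore answers his completeness question negatively.

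His system $\mathrm{AX}_{\mathrm{srec}}$, for teams that respect one ordering, has one further rule. It infers $\varphi$ from $\Sigma$ when $\varphi$ belongs to every maximal consistent extension of $\Sigma$ with an acyclic parent graph. If the schemata are sound, our $\Gamma$ for $k=5$ determines such an extension, because it contains group 0. So $\mathrm{AX}_{\mathrm{srec}}$ is not both sound and complete, contrary to Theorems 4 and 7 of [5].

### 6.2 Statements with a single effect

Graphical reasoning is nevertheless complete for a natural fragment under Definition 2.2. A statement has a **single effect** if $\mathbf Y$ is a singleton. The **chain model** of a sequence $V_0,\dots,V_r$ of distinct variables is the binary model with $V_{j+1}=V_j$ for $j<r$ and all other equations constant.

**Theorem 6.3.** *For statements with a single effect, implication over recursive models coincides with implication over chain models.*

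*Proof.* Let $\mathcal F$ be a recursive countermodel to an instance with conclusion $\varphi=(\mathbf X\nrightarrow Y\mid\mathbf Z)$. For $U\notin\mathbf N$ and $V\in\mathbf N$, call $\mathbf N$ *active* for $(U,V)$ if $s^{\mathbf N}(V)$ depends on $s(U)$ in $\mathcal F$.

Choose $X\in\mathbf X$ and a minimal admissible set $\mathbf N$ that is active for $(X,Y)$. Fix witnessing values $x,x'$ of $X$ and witnessing values of the variables outside $\mathbf N\cup\{X\}$. A member of $\mathbf N$ that comes before $X$ or after $Y$ in a causal ordering could be fixed without destroying the witness. So $\{X\}\cup\mathbf N$ can be listed in causal order as $X=V_0,\dots,V_r=Y$.

We claim that $\{V_{i+1},\dots,V_j\}$ is active for $(V_i,V_j)$ whenever $i<j$. Suppose not. If $i=0$, then $j<r$, and $V_j$ has the same value under $x$ and $x'$, so it can be fixed at that value. If $i>0$ and $j=r$, then $V_i$ can be fixed without affecting $Y$. Both cases contradict minimality.

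Now let $0<i<j<r$. Let $u$ be the value of $V_i$ under $x$, and let $v$ be the value of $V_j$ under $x'$. We use subscripts $u,v$ to record that $V_i,V_j$ are also fixed at these values. By supposition, $V_j$ still has the value $v$ under $x',u$. By recursiveness, $V_i$ still has the value $u$ under $x,v$. By minimality, $X$ has no effect on $Y$ once $V_i$ or $V_j$ is fixed. A calculation like that for Bonet's linearity axiom [5] gives
$$Y_x=Y_{xu}=Y_{x'u}=Y_{x'uv}=Y_{xuv}=Y_{xv}=Y_{x'v}=Y_{x'}.$$
This contradiction proves the claim.

The chain model of $V_0,\dots,V_r$ falsifies $\mathbf X'\nrightarrow Y'\mid\mathbf Z'$ iff there are $i<j$ such that $V_i\in\mathbf X'$, $V_j=Y'$, and $\{V_{i+1},\dots,V_j\}$ is admissible. It therefore falsifies $\varphi$. By the claim, every single-effect statement that it falsifies is also false in $\mathcal F$. So it is a countermodel. The converse holds because chain models are recursive. ∎

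## 7 Conclusion

We have determined the complexity of implication for deterministic causal irrelevance in six classes of models, and shown that none of them has a finite axiomatization. This sharpens the comparison between causal and contingent dependence that motivates [2, 3]. Both notions have complete calculi over each finite signature. When the signature varies, functional dependence is still governed by Armstrong's rules, whereas causal dependence is EXPSPACE-complete without feedback and undecidable with one feedback loop.

Two questions remain open. We do not know whether the single-effect fragment of Definition 2.2 is decidable in the presence of feedback. We also do not know how Theorem 2.5 changes when the equations are required to be linear or monotone.
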